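\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exam}[subsection]{Example}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\rk{\operatorname{rank}}
\newcommand\im{\operatorname{im}}
\newcommand\e{\varepsilon}

\title{The inverse Jordan problem for Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a general sufficient condition for a complex matrix to be similar to a Toeplitz matrix. The condition restricts only the Jordan blocks of size two, and the bound in it is sharp. It holds if there is no block of size two, and also if no eigenvalue carries more than half of the blocks. As a consequence, we solve the inverse eigenvalue problem for Toeplitz matrices with prescribed algebraic and geometric multiplicities, and we show that every matrix is similar to a direct sum of at most two Toeplitz matrices. We also prove an obstruction, determine all Jordan forms of Toeplitz matrices whose minimal polynomial has degree at most three, and show that similarity to a Toeplitz matrix cannot in general be decided from the block sizes alone.
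\end{abstract}

\maketitle
\tableofcontents

\section{The inverse Jordan problem and the main results}

\subsection{Inverse Jordan problem}
A square matrix is \emph{Toeplitz} if its $(i,j)$ entry depends only on $i-j$. The inverse Jordan problem asks which Jordan canonical forms occur among complex Toeplitz matrices. Its real symmetric counterpart, where only the eigenvalues have to be prescribed, was solved by H.~Landau \cite{La}: all real spectra occur.

Over $\CC$, circulants account for all diagonalizable matrices. D.~S.~Mackey, N.~Mackey and S.~Petrovic \cite{MMP} treated the opposite extreme. They proved that every nonderogatory matrix (one Jordan block for each eigenvalue) is similar to a Toeplitz matrix, proved the same for all matrices of order at most four, and asked whether it holds in general. G.~Heinig \cite{He} showed that it does not. His counterexamples begin in order five and rest on the structure of the kernel of a Toeplitz matrix. In the larger class of truncated Toeplitz operators every Jordan form does occur, by a theorem of J.~Cima, S.~Garcia, W.~Ross and W.~Wogen \cite[Theorem 6.1]{CGRW}.

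To our knowledge, no general existence theorem has been available for matrices that are neither diagonalizable nor nonderogatory. In particular, it was not known whether Heinig's examples are the rule or the exception among such matrices.

\subsection{A first form of the main result}
We show that a matrix can fail to be similar to a Toeplitz matrix only under rather special circumstances.

\begin{theorem}[Special case of Theorem \ref{th:main}]\label{th:intro}
A complex square matrix is similar to a Toeplitz matrix in each of the following cases:
\begin{enumerate}
\item it has no Jordan block of size two;
\item no eigenvalue carries more than half of its Jordan blocks.
\end{enumerate}
\end{theorem}

The proof has three steps. First we attach a Toeplitz matrix to each solution of a polynomial identity $y^2=z^nq+(1-\tau z^n)h$, in such a way that its Jordan form can be read off from $y$ and $q$. Next we construct solutions for which this matrix is nilpotent, partly by means of U.~Zannier's theorem on differences of polynomials \cite{Za}. Finally we deform these solutions and rescale.

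The last step follows a known pattern: a submersion at a nilpotent point, combined with a scaling action, gives existence for the objects that degenerate to that point. For characteristic polynomials this is the nilpotent-Jacobian method of \cite{DJOV}. K.~Jakob and Z.~Yun \cite[\S3]{JY} use a version that keeps track of conjugacy classes, for connections on $\PP^1$. We do not need the results of these two papers.

\subsection{Notation}
All matrices are complex. We write $J_m(\lambda)$ for the Jordan block of size $m$ with eigenvalue $\lambda$, and $B^{\oplus k}$ for the direct sum of $k$ copies of $B$. Given a square matrix $A$, let $b_m(\lambda)$ be the number of blocks $J_m(\lambda)$ in its Jordan form. Then $g(\lambda)=\sum_m b_m(\lambda)$ is the geometric multiplicity of $\lambda$.

\begin{defn}
A square matrix is \emph{realizable} if it is similar to a Toeplitz matrix.
\end{defn}

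Realizability is unaffected by $A\mapsto\alpha A+\beta I$ with $\alpha\neq0$. Our main result is the following.

\begin{theorem}[Existence]\label{th:main}
Suppose that every eigenvalue $\lambda$ of $A$ satisfies
\begin{equation}\label{star}
b_2(\lambda)\le\sum_{\mu\ne\lambda}g(\mu).
\end{equation}
Then $A$ is realizable.
\end{theorem}

Theorem \ref{th:intro} follows, since $b_2(\lambda)\le g(\lambda)$. Condition \eqref{star} also holds for all nonderogatory matrices other than $J_2(\lambda)$, which is itself Toeplitz. The theorem completely solves two coarser inverse problems.

\begin{cor}\label{c:mult}
\begin{enumerate}
\item Let $\lambda_1,\dots,\lambda_t\in\CC$ be distinct, and let $1\le g_i\le a_i$ be integers. There is a Toeplitz matrix of order $\sum a_i$ for which $\lambda_i$ has algebraic multiplicity $a_i$ and geometric multiplicity $g_i$.
\item Every square matrix has the same characteristic polynomial and the same minimal polynomial as some Toeplitz matrix.
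\end{enumerate}
\end{cor}

\begin{cor}\label{c:two}
Every square matrix is similar to a direct sum of at most two Toeplitz matrices.
\end{cor}

These results are proved in Sections \ref{s:pairs} and \ref{s:proof}.

\subsection{An obstruction}
In Section \ref{s:obs} we show that a large number of blocks $J_2(\lambda)$ constrains the rest of the Jordan form.

\begin{theorem}[Obstruction]\label{th:obs}
Let $A$ be realizable, and suppose that $b_2(\lambda)>\rk(A-\lambda)^3$. Put $r=\rk(A-\lambda)^2$.
\begin{enumerate}
\item Every $\mu\ne\lambda$ satisfies $g(\mu)\le r/2$.
\item If $b_1(\lambda)>0$, then $r$ is even and $\sum_{m\ge3}b_m(\lambda)\le r/2$.
\end{enumerate}
\end{theorem}

Thus $J_2(0)^{\oplus(c+1)}\oplus I_c$ is not realizable for any $c\ge1$, and neither is $J_3(0)\oplus J_2(0)\oplus J_1(0)$. Whatever the value of the right side of \eqref{star}, it therefore cannot be increased by one. The fraction one half in Theorem \ref{th:intro} is sharp for the same reason.

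\subsection{Complete solutions in low degree}
In Section \ref{s:low} we combine the two theorems to obtain a classification.

\begin{theorem}\label{th:cubic}
Suppose that the minimal polynomial of $A$ has degree at most three, or that $A$ has order at most six. Then $A$ is realizable if and only if its Jordan form is not one of the following:
\begin{enumerate}
\item $J_2(\lambda)^{\oplus b}\oplus\lambda I_a\oplus\mu I_c$, where $\mu\ne\lambda$, $a\ge0$ and $b>c\ge1$;
\item $J_3(\lambda)^{\oplus c}\oplus J_2(\lambda)^{\oplus b}\oplus\lambda I_a$, where $a,b,c\ge1$.
\end{enumerate}
\end{theorem}

\subsection{Dependence on the eigenvalues}
All the criteria above involve only the sizes of the blocks and the way they are grouped by eigenvalue. In Section \ref{s:dep} we show that the inverse Jordan problem has no general answer in these terms.

\begin{theorem}\label{th:dep}
Let $\beta\in\CC\setminus\{0,1,2\}$. The matrix $J_2(0)^{\oplus7}\oplus I_3\oplus\beta I_2\oplus J_1(2)$ is realizable if and only if $\beta\ne-1$.
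\end{theorem}

We do not obtain a criterion that decides every matrix. In each case left open, one eigenvalue has more blocks of size two than all the other eigenvalues together have blocks.

\section{Admissible pairs of polynomials}\label{s:pairs}

\subsection{Polynomials and shifts}\label{ss:shift}
Fix $n\ge1$. Let $P_k\subset\CC[z]$ be the space of polynomials of degree at most $k$. We let $n\times n$ matrices act on $P_{n-1}$ through the basis $1,z,\dots,z^{n-1}$. The backward shift on $\CC[\![z]\!]$ is
\[
Sf=\frac{f-f(0)}{z}.
\]
For $1\le k\le n$, the restriction of $S^k$ to $P_{n-1}$ is a nilpotent Toeplitz matrix. It has $k$ Jordan blocks, whose sizes differ by at most one.

\begin{defn}
Let $\tau\in\CC$ and $v=1-\tau z^n$. A pair $(y,q)\in P_n\times P_n$ is \emph{$\tau$-admissible} if $\deg q=n$, the polynomials $q$ and $v$ are coprime, and
\begin{equation}\label{adm}
y^2=z^nq+vh\qquad\text{for some }h\in P_n.
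\end{equation}
We then write $X(y,q)$ for multiplication by $y/v$ on the $n$-dimensional algebra $\CC[z]/(q)$.
\end{defn}

If $\tau=0$, then \eqref{adm} forces $\deg y=n$. If $\tau\ne0$, it forces $y$ to be coprime to $v$, because $y(\zeta)^2=\zeta^nq(\zeta)\ne0$ at each root $\zeta$ of $v$. In both cases
\begin{equation}\label{span}
yP_n+vP_n=P_{2n}.
\end{equation}

\begin{prop}\label{p:toep}
If $(y,q)$ is $\tau$-admissible, then $X(y,q)$ has a Toeplitz matrix in a suitable basis.
\end{prop}

\begin{proof}
Let $U=v^{-1}P_{n-1}\subset\CC[\![z]\!]$. Reduction modulo $q$ is an isomorphism from $U$ onto $\CC[z,v^{-1}]/(q)=\CC[z]/(q)$. The operator $S$ maps $v^{-1}P_n$ into $U$. An element $f=p/v$ of $U$ satisfies $f=p+\tau z^nf$, so $S^n=\tau$ on $U$.

Write $w=y/v=\sum_{i\ge0}w_iz^i$, and put $k_j=S^{j+1}w\in U$ for $j\ge0$. Then $k_{j+n}=\tau k_j$. We claim that $k_0,\dots,k_{n-1}$ is a basis of $U$. If $\tau=0$, this holds because $k_j$ is a polynomial of degree exactly $n-1-j$. If $\tau\ne0$, then $w$ is a constant plus $\sum_\zeta a_\zeta/(z-\zeta)$, where $\zeta$ runs over the $n$ roots of $v$ and all $a_\zeta$ are nonzero. Hence
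\[
k_j=\sum_\zeta\frac{a_\zeta\zeta^{-j-1}}{z-\zeta},
\]
and the claim follows from the Vandermonde determinant.

For $0\le j\le n-1$ we compute $S^{j+1}(w^2)$ in two ways. Multiplying the identity $w=\sum_{i\le j}w_iz^i+z^{j+1}k_j$ by $w$, we find
\[
S^{j+1}(w^2)=wk_j+\sum_{i=0}^jw_ik_{j-i}.
\]
On the other hand, $w^2=z^nq/v^2+h/v$ by \eqref{adm}. Expanding $S(h/v)\in U$ as $\sum_{i=0}^{n-1}c_ik_i$, we find
\[
S^{j+1}(w^2)=\frac{z^{n-1-j}q}{v^2}+\sum_{i=0}^{n-1}c_ik_{i+j}.
\]
Therefore, in $\CC[z]/(q)$,
\[
wk_j=\sum_{i=0}^{n-1}c_ik_{i+j}-\sum_{i=0}^jw_ik_{j-i}=\sum_{l=0}^{n-1}t_{l-j}k_l,
\]
where $t_0=c_0-w_0$, and $t_i=c_i$, $t_{-i}=\tau c_{n-i}-w_i$ for $0<i<n$.
\end{proof}

\subsection{Nilpotent pairs}
Let $\mathbf m=(m_1,\dots,m_s)$ be a sequence of positive integers with sum $n$. We say that a $\tau$-admissible pair $(y,q)$ has \emph{type $\mathbf m$} if
\[
q=\prod_{i=1}^s(z-z_i)^{m_i},
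\]
where $z_1,\dots,z_s$ are distinct simple zeros of $y$. In that case $y/v$ is a local coordinate at each $z_i$, so $X(y,q)$ is nilpotent with Jordan blocks of sizes $m_1,\dots,m_s$.

\begin{exam}
Let $n=3$, $y=(z-4)(z^2-2z-2)$ and $q=(z-4)^3$. Then $y^2-z^3q=(z-4)^2(8z+4)$, so $(y,q)$ is $0$-admissible of type $(3)$. The proof of Proposition \ref{p:toep} produces the nilpotent matrix
\[
\begin{pmatrix}0&-6&6\\-12&0&-6\\-24&-12&0\end{pmatrix}.
\]
\end{exam}

To construct pairs of a given type, we use the following case of Zannier's theorem. F.~Pakovich and A.~Zvonkin \cite[\S3]{PZ} give another proof, in terms of weighted plane trees.

\begin{theorem}[Zannier {\cite[Theorem 1]{Za}}]\label{th:Z}
Let $\alpha_1,\dots,\alpha_k$ and $\beta_1,\dots,\beta_l$ be positive integers with $\sum\alpha_i=\sum\beta_j=D$. Assume that these $k+l$ integers have greatest common divisor $1$, and that $k+l\le D+1$. Then there are $k+l$ distinct complex numbers $\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_l$ such that
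\[
\deg\Bigl(\prod_i(z-\xi_i)^{\alpha_i}-\prod_j(z-\eta_j)^{\beta_j}\Bigr)=D+1-k-l.
\]
\end{theorem}

\begin{lemma}\label{l:odd}
Suppose that no $m_i$ equals $2$ and that some $m_i$ is odd. Then there is a $0$-admissible pair of type $\mathbf m$.
\end{lemma}

\begin{proof}
Define $n+1$ nonzero integers by
\[
e_0=n,\qquad e_i=m_i-2\quad(1\le i\le s),\qquad e_i=-2\quad(s<i\le n).
\]
Their sum is $n+(n-2s)-2(n-s)=0$. If $s<n$, they include $-2$ and an odd number. If $s=n$, they include $-1$. In both cases their greatest common divisor is $1$. The sum $D$ of the positive ones is at least $e_0=n$.

We may therefore apply Theorem \ref{th:Z} to the positive $e_i$ and the absolute values of the negative $e_i$, with $k+l=n+1$. It gives distinct points $z_0,\dots,z_n$ such that the numerator and the denominator of
\[
\varphi=\prod_{i=0}^n(z-z_i)^{e_i},
\]
both of degree $D$, differ by a polynomial of degree $D-n$. Thus $\varphi=1+O(z^{-n})$ at infinity. After a translation we may assume $z_0=0$. Put
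\[
y=\prod_{i=1}^n(z-z_i),\qquad q=\prod_{i=1}^s(z-z_i)^{m_i}.
\]
Then $\varphi=z^nq/y^2$, so $y^2-z^nq=y^2(1-\varphi)$ has degree at most $n$.
\end{proof}

When all $m_i$ are even, so are all $e_i$, and Theorem \ref{th:Z} does not apply. In this case we take $\tau=1$ and place the $z_i$ near roots of unity.

\begin{lemma}\label{l:even}
Suppose that every $m_i$ is even and at least $4$. Then there is a $1$-admissible pair of type $\mathbf m$.
\end{lemma}

\begin{proof}
Write $m_i=2l_i+2$ with $l_i\ge1$. Choose distinct $n$th roots of unity $\zeta_1,\dots,\zeta_s$, and factor $v=1-z^n$ as $v_1v_2$ with $v_1=\prod_j(z-\zeta_j)$. For $\e\in\CC$, consider the equations
\begin{equation}\label{eqz}
\prod_{i=1}^s(\zeta_j-z_i)^{l_i}=-\frac\e2\,v_2(\zeta_j)\qquad(1\le j\le s)
\end{equation}
in the unknowns $z_1,\dots,z_s$.

Near the point $(z_1,\dots,z_s)=(\zeta_1,\dots,\zeta_s)$, the function $\prod_{i\ne j}(\zeta_j-z_i)^{l_i}$ does not vanish, so it has a holomorphic $l_j$th root $\rho_j$. The functions $x_j=(\zeta_j-z_j)\rho_j$ are local coordinates centered at this point, since their Jacobian matrix there is diagonal and invertible. The left side of \eqref{eqz} is $x_j^{l_j}$. Hence \eqref{eqz} has solutions for all small $\e$, and they tend to $(\zeta_1,\dots,\zeta_s)$ as $\e\to0$.

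Fix a sufficiently small $\e\ne0$ and such a solution. Since $v_2(\zeta_j)\ne0$, we have $z_j\ne\zeta_j$. The $z_j$ are therefore distinct, and none of them is a root of $v$. Put
\[
\omega=\prod_i(z-z_i),\qquad p=\prod_i(z-z_i)^{l_i},\qquad y=\omega(p+\e v_2),\qquad q=\omega^2p^2.
\]
Then $y\in P_n$ and $q=\prod_i(z-z_i)^{m_i}$. Each $z_i$ is a simple zero of $y$, because $p(z_i)=0$ and $v_2(z_i)\ne0$. By \eqref{eqz}, $v_1$ divides $2p+\e v_2$. It follows that $v$ divides
\[
y^2-z^nq=\e\omega^2v_2(2p+\e v_2)+vq.
\]
The left side has degree at most $2n$, so the quotient lies in $P_n$.
\end{proof}

\section{Proof of the existence theorem}\label{s:proof}

\subsection{Deforming a nilpotent pair}
For a monic polynomial $f\in\CC[x]$, let $C(f)$ be its companion matrix, which represents multiplication by $x$ on $\CC[x]/(f)$. A matrix is nonderogatory exactly when it is similar to some $C(f)$.

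\begin{prop}\label{p:deform}
Let $f_1,\dots,f_s$ be monic polynomials of positive degrees $m_1,\dots,m_s$, none of which equals $2$. Then $C(f_1)\oplus\dots\oplus C(f_s)$ is realizable.
\end{prop}

\begin{proof}
For $\e\ne0$, the matrix $\e C(f_i)$ is similar to the companion matrix of $\e^{m_i}f_i(x/\e)$, and this polynomial tends to $x^{m_i}$ as $\e\to0$. It therefore suffices to treat tuples $\mathbf f=(f_1,\dots,f_s)$ in some neighborhood of $\mathbf f^0=(x^{m_1},\dots,x^{m_s})$.

Let $n=\sum m_i$. By Lemmas \ref{l:odd} and \ref{l:even}, for some $\tau$ there is a $\tau$-admissible pair $(y_0,q_0)$ of type $\mathbf m$. Write
\[
q_0=\prod_i(z-z_i)^{m_i},\qquad y_0^2=z^nq_0+vh_0.
\]

Choose disjoint small discs $\Delta_i$ around the $z_i$, containing no root of $v$. The function $y_0/v$ has a simple zero at $z_i$. By the implicit function theorem there is a disc $\Delta$ around $0$ such that, for all $y\in P_n$ near $y_0$, the function $y/v$ has a local inverse
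\[
\psi_{i,y}\colon\Delta\to\Delta_i,\qquad\psi_{i,y_0}(0)=z_i,
\]
which depends holomorphically on $y$. For $\mathbf f$ near $\mathbf f^0$ all roots of the $f_i$ lie in $\Delta$, and we put
\[
q_i=\prod_{f_i(\xi)=0}\bigl(z-\psi_{i,y}(\xi)\bigr),\qquad q_{y,\mathbf f}=q_1\cdots q_s,
\]
the roots being counted with multiplicity. The power sums of the roots of $q_i$ are integrals of $\psi_{i,y}^kf_i'/f_i$ over a fixed circle, so $q_{y,\mathbf f}$ is holomorphic in $(y,\mathbf f)$. It is monic of degree $n$ and coprime to $v$, and it equals $q_0$ at $(y_0,\mathbf f^0)$.

Since $\psi_{i,y}$ is biholomorphic onto its image, the substitution $x\mapsto y/v$ is an isomorphism $\CC[x]/(f_i)\to\CC[z]/(q_i)$. The $q_i$ are pairwise coprime. Hence multiplication by $y/v$ on $\CC[z]/(q_{y,\mathbf f})$ is similar to $\bigoplus_iC(f_i)$. By Proposition \ref{p:toep}, it remains to find, for each $\mathbf f$ near $\mathbf f^0$, a zero $y$ of the holomorphic map
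\[
\Phi(y,\mathbf f)=y^2-z^nq_{y,\mathbf f}\ \in\ P_{2n}/vP_n.
\]
We have $\Phi(y_0,\mathbf f^0)=0$. So it is enough to show that the derivative of $\Phi$ with respect to $y$ is surjective at $(y_0,\mathbf f^0)$.

For $\mathbf f=\mathbf f^0$ we have $q_{y,\mathbf f}=\prod_i(z-z_i(y))^{m_i}$, where $z_i(y)$ is the zero of $y$ near $z_i$. The derivative of $z_i(y)$ in the direction $p\in P_n$ is $-p(z_i)/y_0'(z_i)$. The derivative of $\Phi$ in this direction is thus the class of
\[
2y_0p-\sum_im_i\frac{p(z_i)}{y_0'(z_i)}\cdot\frac{z^nq_0}{z-z_i}.
\]
Now $z^nq_0=y_0^2-vh_0$. This identity also shows that $h_0(z_i)=0$, so $vh_0/(z-z_i)\in vP_n$. The derivative is therefore the class of $y_0\Lambda(p)$, where
\[
\Lambda\colon P_n\to P_n,\qquad\Lambda(p)=2p-\sum_im_i\frac{p(z_i)}{y_0'(z_i)}\cdot\frac{y_0}{z-z_i}.
\]

The space $P_n$ is the direct sum of the $s$ lines spanned by the polynomials $y_0/(z-z_i)$ and the subspace of polynomials vanishing at $z_1,\dots,z_s$. The map $\Lambda$ acts by $2-m_i$ on the $i$th line, and by $2$ on the subspace. Since no $m_i$ equals $2$, it is invertible. By \eqref{span}, the derivative is surjective.
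\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
A direct sum of Jordan blocks with distinct eigenvalues is nonderogatory. By Proposition \ref{p:deform}, it suffices to divide the Jordan blocks of $A$ into groups so that the eigenvalues within a group are distinct and no group has total size two.

Choose $\lambda$ for which $b=b_2(\lambda)$ is maximal. If $b=0$, put each block in a group by itself. Otherwise start $b$ groups, each with one block $J_2(\lambda)$. List the other blocks of size two eigenvalue by eigenvalue, and deal them out cyclically to these $b$ groups. No eigenvalue has more than $b$ such blocks, so no group receives the same eigenvalue twice.

Let $b'$ be the number of blocks dealt out. If $b'<b$, then $b-b'$ groups still consist of a single block. By \eqref{star}, there are at least $b-b'$ unused blocks with eigenvalue different from $\lambda$. Add one of them to each of these groups. All $b$ groups now have size at least three. Every block still unused has size different from two, and we put it in a group by itself. \qed

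\subsection{Proof of Corollaries \ref{c:mult} and \ref{c:two}}
For both parts of Corollary \ref{c:mult}, the prescribed data are attained by a matrix with at most one block of size greater than one for each eigenvalue. Such a matrix satisfies \eqref{star} unless it is $J_2(\lambda)\oplus\lambda I_{n-2}$. This last matrix is similar to $\lambda+S^{n-1}$.

For Corollary \ref{c:two}, we may assume that \eqref{star} fails at some $\lambda$. Let $c=\sum_{\mu\ne\lambda}g(\mu)$ and $k=b_2(\lambda)-c>0$, and write the Jordan form of $A$ as $J_2(\lambda)^{\oplus k}\oplus A'$. The first summand is similar to the Toeplitz matrix $\lambda+S^k$ of order $2k$. The matrix $A'$, which may be empty, has $c$ blocks $J_2(\lambda)$ and $c$ blocks with other eigenvalues. It therefore satisfies \eqref{star} at every eigenvalue. \qed

\section{Toeplitz matrices with many blocks of size two}\label{s:obs}

\subsection{Hankel forms}
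Equip $V=P_{n-1}$ with the nondegenerate symmetric bilinear form
\[
\langle f,h\rangle=\text{the coefficient of $z^{n-1}$ in $fh$}.
\]
An operator $T$ on $V$ is Toeplitz if and only if $\langle Tf,h\rangle=L(fh)$ for a linear functional $L$ on $P_{2n-2}$. In particular $T$ is then self-adjoint, and $\im T=(\ker T)^\perp$.

As in \cite{He}, the starting point is the following classical description of kernels, for which see \cite{HR}. We include the short proof.

\begin{lemma}\label{l:ker}
Let $L$ be a linear functional on $P_{2k-2}$. Suppose that the radical $R$ of the form $L(fh)$ on $P_{k-1}$ has dimension $d\ge1$. Then $R=uP_{d-1}$ for a nonzero $u\in P_{k-d}$.
\end{lemma}

\begin{proof}
Identify $P_j$ with the space of binary forms of degree $j$. Let $u$ be the greatest common divisor of the forms in $R$, so that $R=uR'$, where $R'\subset P_\delta$ has no common zero on $\PP^1$. If $\delta=0$ we are done. Otherwise $R'$ contains two coprime forms, and these generate all forms of degree at least $2\delta-1$. Thus $R'P_{k-1}$ spans $P_{k-1+\delta}$. It follows that $L$ vanishes on $uP_\delta P_{k-1}$, so $R=uP_\delta$.
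\end{proof}

The next lemma is an instance of the Wronskian argument for the polynomial $abc$ inequality of Stothers \cite{St} and Mason.

\begin{lemma}\label{l:gap}
Let $F=F_0+z^nF_1$, where $F_0,F_1$ are nonzero polynomials and $\deg F_0<n$. If $u^2$ divides $F$, then $\deg u\le\deg F_0+\deg F_1$.
\end{lemma}

\begin{proof}
We have $F_0F'-F_0'F=z^{n-1}G$, where
\[
G=nF_0F_1+z(F_0F_1'-F_0'F_1).
\]
Since $F/F_0$ is not constant, $G\ne0$. Write $u=z^ju_0$ with $u_0(0)\ne0$. As $u$ divides $F$ and $F'$, the polynomial $u_0$ divides $G$. The polynomials $F$ and $F_0$ vanish to the same order at $0$, so $z^j$ divides $F_0$ and $zF_0'$, and hence $G$. Thus $u$ divides $G$, which has degree at most $\deg F_0+\deg F_1$.
\end{proof}

For an operator $T$ on $V$, put $d_j=\dim\ker T^j-\dim\ker T^{j-1}$. This is the number of nilpotent Jordan blocks of size at least $j$. Put $r=\rk T^2=n-d_1-d_2$. Since $d_2=b_2(0)+d_3$ and $r=\rk T^3+d_3$, the inequality $b_2(0)>\rk T^3$ is equivalent to $d_2>r$.

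\begin{prop}\label{p:struct}
Let $T$ be a Toeplitz matrix with $d_2>r$. After replacing $T$ by its transpose if necessary, there are a polynomial $u$ of degree $e\le r/2$ and a decomposition $T=K+N$ with the following properties. Here $M=uP_{n-1-e}$, a subspace of codimension $e$ in $V$.
\begin{enumerate}
\item $K(M)=0$ and $K(V)\subset M^\perp$.
\item $N$ lowers degrees by at least $d_1+e$. If $r=2e$, then $N^2=0$.
\item If $d_1>d_2$, then $r=2e$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{l:ker}, $\ker T=uP_{d_1-1}$ with $\deg u\le n-d_1$. The space $\ker T\cap\im T$ has dimension $d_2$, and it is the radical of $\langle\,,\rangle$ on $\ker T$. Apply Lemma \ref{l:ker} to the form $\langle uf,uh\rangle$ on $P_{d_1-1}$. Its radical is $pP_{d_2-1}$, with $\deg p\le d_1-d_2$.

The polynomial $F=u^2p$ has degree at most $n+r$. The coefficient of $z^{n-1}$ vanishes on $FP_{d_1+d_2-2}$, so the coefficients of $z^{r+1},\dots,z^{n-1}$ in $F$ are zero. Thus $F=F_0+z^nF_1$ with $F_0,F_1\in P_r$. If both were nonzero, Lemma \ref{l:gap} would give
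\[
\deg u\le r+(2\deg u+\deg p-n).
\]
This implies $n-r\le\deg u+\deg p\le n-d_2$, contrary to the hypothesis. So $F_0=0$ or $F_1=0$.

The reversal $f\mapsto z^{n-1}f(1/z)$ conjugates $T$ to its transpose. It replaces $u$, $p$ and $F$ by $z^{n-d_1}u(1/z)$, $z^{d_1-d_2}p(1/z)$ and $z^{n+r}F(1/z)$, and so exchanges the two cases. We may therefore assume $F_1=0$. Then $\deg F\le r$, and $e=\deg u\le r/2$.

Suppose that $d_1>d_2$ and $2e<r$. For $f\in P_{d_2}\subset P_{d_1-1}$ and $h\in P_{d_1-1}$ we then have $\deg(u^2fh)\le n-2$. So $P_{d_2}$ lies in the radical of $\langle uf,uh\rangle$, which has dimension only $d_2$. This contradiction proves (3).

Let $L$ be the functional of $T$, and put $D=d_1+e\le n$. Since $\ker T=uP_{d_1-1}$, the functional $L$ vanishes on $uP_{n+d_1-2}$, that is, on all multiples of $u$ in $P_{n+D-2}$. For $f\in P_{2n-2}$, let $L_1(f)$ be the value of $L$ on the remainder of $f$ modulo $u$. Then $L_2=L-L_1$ vanishes on $P_{n+D-2}$. Let $K$ and $N$ be the Toeplitz operators with functionals $L_1$ and $L_2$.

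The operator $K$ kills $M$ and is self-adjoint, which gives (1). The coefficient of $z^k$ in $Nf$ is $L_2(z^{n-1-k}f)$, and this vanishes for $k>\deg f-D$. Finally, if $r=2e$, then $2D=2d_1+r\ge n$, so $N^2=0$. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{th:obs}}
We may assume that $\lambda=0$ and that $A=T$ is as in Proposition \ref{p:struct}, since a matrix is similar to its transpose.

On $M$ the operator $T$ agrees with $N$, which lowers degrees. So $M$ contains no eigenvector of $T$ with eigenvalue $\mu\ne0$. Hence $g(\mu)\le e\le r/2$, which is (1).

Suppose $b_1(0)=d_1-d_2>0$. Then $r=2e$ is even and $N^2=0$. The space $M_1=M\cap T^{-1}(M)$ has codimension at most $2e$, and $T^2f=N^2f=0$ for $f\in M_1$. As $\ker T^2$ has codimension $2e$, we get $\ker T^2=M_1$. If $f\in M\cap\ker T^3$, then $Tf\in\ker T^2\subset M$, so $f\in M_1$. Therefore $\ker T^3/\ker T^2$ embeds in $V/M$, and $d_3\le e$. This proves (2). \qed

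\subsection{An explicit family}
We now construct Toeplitz matrices of the shape $K+N$ found above. They show that the bound $r/2$ in Theorem \ref{th:obs}(1) is attained.

\begin{prop}\label{p:pairs}
Let $B_1,\dots,B_e$ be non-scalar invertible $2\times2$ matrices with nonzero traces. For $b\ge e$ and $a\ge0$, the matrix
\[
J_2(0)^{\oplus b}\oplus J_1(0)^{\oplus a}\oplus B_1\oplus\dots\oplus B_e
\]
is realizable.
\end{prop}

\begin{proof}
Let $\sigma_i$ and $\delta_i$ be the trace and the determinant of $B_i$. Put $k=b+e$ and $n=2k+a$. Choose distinct $n$th roots of unity $\zeta_1,\dots,\zeta_e$, and let $f_i=(z^n-1)/(z-\zeta_i)$. Define
\[
Kf=\sum_{i=1}^e\sigma_i\frac{f(\zeta_i)}{f_i(\zeta_i)}\,f_i.
\]
The $(j,l)$ entry of $K$ is $\frac1n\sum_i\sigma_i\zeta_i^{l-j}$, so $K$ is Toeplitz.

Since $k\ge2e$, Hermite interpolation gives a polynomial $\varphi=\sum_j\varphi_jz^j$ of degree exactly $k$ with
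\[
\varphi(\zeta_i)=0,\qquad\varphi'(\zeta_i)=-\delta_if_i(\zeta_i)/\sigma_i\ne0.
\]
Let $N=\sum_{j=1}^k\varphi_jS^{n-j}$. This is a Toeplitz operator on $V$ of rank $k$, and $N^2=0$. From $S^{n-j}f_i=(z^j-\zeta_i^j)/(z-\zeta_i)$ we obtain
\[
h_i:=Nf_i=\frac{\varphi}{z-\zeta_i}.
\]
Both $f_i$ and $h_i$ vanish at $\zeta_j$ for $j\ne i$, and $h_i(\zeta_i)=\varphi'(\zeta_i)$. Thus $T=K+N$ satisfies
\[
Tf_i=\sigma_if_i+h_i,\qquad Th_i=-\delta_if_i.
\]

The $h_i$ are linearly independent, and $Nf_i=h_i$, $Nh_i=0$. So the $f_i$ and $h_i$ together form a basis of a subspace $W$, on which $T$ is similar to $\bigoplus B_i$. The space $W$ is stable under $N$ and contains the image of $K$, so $T$ acts on $V/W$ as $N$ does. The intersection $W\cap\im N$ lies in $\ker N$, so it is spanned by the $h_i$. Hence $T$ has square zero and rank $k-e=b$ on $V/W$. Since $T$ is invertible on $W$, it is similar to the direct sum of its actions on $W$ and $V/W$.
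\end{proof}

\section{Complete solutions in low degree}\label{s:low}

In this section we prove Theorem \ref{th:cubic}. The matrices listed there are not realizable. In the first family, $\rk(A-\lambda)^3=c<b$ and $g(\mu)=c=r$, which contradicts Theorem \ref{th:obs}(1). In the second, $\rk(A-\lambda)^3=0<b$ and $b_3(\lambda)=c=r$, which contradicts Theorem \ref{th:obs}(2).

For the converse, by Theorem \ref{th:main} we may assume that \eqref{star} fails at $\lambda=0$. In particular $b_2(0)\ge1$.

\subsection{Minimal polynomial of degree at most three}
If $A$ has an eigenvalue $\mu\ne0$, its minimal polynomial is $x^2(x-\mu)$. The failure of \eqref{star} then says that $A$ belongs to the first family.

Otherwise $A$ is similar to $J_3(0)^{\oplus c}\oplus J_2(0)^{\oplus b}\oplus J_1(0)^{\oplus a}$ with $b\ge1$. If it does not belong to the second family, then $a=0$ or $c=0$. Its block sizes then differ by at most one, so it is similar to $S^{a+b+c}$ by \S\ref{ss:shift}.

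\subsection{Order at most six}
Let $c$ be the number of blocks with nonzero eigenvalue. Since $b_2(0)\ge c+1$, the order of $A$ is at least $3c+2$, so $c\le1$. If the minimal polynomial has degree at least four, the only possibilities are $J_2(0)^{\oplus2}\oplus J_2(\mu)$ with $\mu\ne0$, and $J_4(0)\oplus J_2(0)$.

The first is realizable by Proposition \ref{p:pairs}. The second is the Jordan form of $S^3+(S^{\mathsf T})^5$ on $P_5$, which acts by
\[
z^3\mapsto1\mapsto z^5\mapsto z^2\mapsto0,\qquad z^4\mapsto z\mapsto0.
\]
This completes the proof of Theorem \ref{th:cubic}. \qed

\section{Dependence on the eigenvalues}\label{s:dep}

When the bound of Theorem \ref{th:obs}(1) is attained at an eigenvalue $\alpha$, there is a further constraint at $-\alpha$.

\begin{prop}\label{p:opp}
Let $T$ be a Toeplitz matrix with $d_2>r=2c$, where $c\ge3$. If $\alpha\ne0$ and $g(\alpha)=c$, then $g(-\alpha)\ne c-1$.
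\end{prop}

\begin{proof}
We use the notation of Proposition \ref{p:struct}. The proof of Theorem \ref{th:obs} gives $g(\alpha)\le e\le r/2$. Hence $e=c$, $\dim M^\perp=c$ and $N^2=0$.

Let $\pi\colon V\to V/M$ be the projection, and write $K=\bar K\pi$ with $\bar K\colon V/M\to M^\perp$. Let $G_0,G_1\colon M^\perp\to V/M$ be the restrictions of $\pi$ and $\pi N$. For $\mu\ne0$ we have $(\mu-N)^{-1}=\mu^{-1}+\mu^{-2}N$ and
\[
\mu-T=(\mu-N)\bigl(1-(\mu-N)^{-1}\bar K\pi\bigr).
\]
For linear maps $X$ and $Y$ in opposite directions, $1-XY$ and $1-YX$ have kernels of the same dimension. It follows that $g(\mu)=\dim\ker Q(\mu)$, where
\[
Q(\mu)=\mu^2-\mu\bar KG_0-\bar KG_1\in\operatorname{End}(M^\perp).
\]

The hypothesis $g(\alpha)=c$ says that $Q(\alpha)=0$. Then $\bar K(\alpha G_0+G_1)=\alpha^2$, so $\bar K$ is invertible. Moreover $Q(-\alpha)=Q(-\alpha)-Q(\alpha)=2\alpha\bar KG_0$. Therefore
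\[
g(-\alpha)=\dim\ker G_0=\dim(M\cap M^\perp).
\]

Suppose this dimension is $c-1$. By Lemma \ref{l:ker}, the radical of $\langle uf,uh\rangle$ on $P_{n-c-1}$ is $pP_{c-2}$, with $\deg p\le n-2c+1$. The polynomial $F=u^2p$ has degree at most $n+1$, and the coefficient of $z^{n-1}$ vanishes on $FP_{n-3}$. Hence
\[
F=F_0+z^nF_1,\qquad F_0,F_1\in P_1.
\]
We have $F_1\ne0$, because $\deg F\ge2c$. If also $F_0\ne0$, then Lemma \ref{l:gap} gives $c\le2$, which is false. So $u^2$ divides $z^nF_1$, and $u$ is a scalar multiple of $z^c$. But then $M$ is spanned by $z^c,\dots,z^{n-1}$, and $M^\perp$ by $z^{n-c},\dots,z^{n-1}$. As $n\ge2c$, we get $\dim(M\cap M^\perp)=c$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:dep}}
If $\beta\ne-1$, apply Proposition \ref{p:pairs} with $b=7$, $a=0$, $B_1=B_2=\operatorname{diag}(1,\beta)$ and $B_3=\operatorname{diag}(1,2)$. If $\beta=-1$, the matrix has $d_2=7$, $r=6$, $g(1)=3$ and $g(-1)=2$. By Proposition \ref{p:opp} it is not realizable. \qed

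\end{document}
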